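\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
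\numberwithin{equation}{section}

\title{The discrete positive mass theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the discrete positive mass conjecture of Hua, M\"unch and Zhang in all sufficiently large dimensions: an asymptotically flat weighted graph with non-negative Ollivier scalar curvature is the standard grid graph. Nothing is assumed about the degrees, the weights or the combinatorial structure in the finite part. The result follows from a stronger rigidity theorem, whose Riemannian analog is false: it suffices that the graph agrees with the grid outside an orthant. The main tool is an estimate of Carleman type, with an anisotropic exponential weight, for the defects of a coordinate chart.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rigidity and localization on manifolds}
By the positive mass theorem of Schoen--Yau \cite{SY} and Witten \cite{Wi}, an asymptotically flat manifold with non-negative scalar curvature has non-negative ADM mass, and only Euclidean space has zero mass. In particular, the Euclidean metric admits no non-trivial compactly supported change with non-negative scalar curvature. Compactness is important here. Carlotto--Schoen \cite{CS} constructed scalar-flat metrics of positive mass which are exactly Euclidean outside an arbitrarily thin cone.

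\subsection{Curvature on weighted graphs}
A weighted graph $G=(V,E,w)$ is a connected, locally finite, simple graph with symmetric positive edge weights. We put $w(y,z)=0$ for $y\not\sim z$, and write $d$ for the combinatorial distance and $B_\rho(y)$ for its closed balls. The Laplacian is $\Delta f(y)=\sum_z w(y,z)(f(z)-f(y))$. We use the curvature of Ollivier \cite{Ol}, as modified by Lin--Lu--Yau \cite{LLY}, in the form given by M\"unch--Wojciechowski \cite{MW}. For $y\sim z$,
$$\kappa(y,z)=\inf\{\Delta f(z)-\Delta f(y): f \text{ is $1$-Lipschitz},\ f(y)-f(z)=1\}.$$
Following Hua--M\"unch--Zhang \cite{HMZ}, the scalar curvature is $R(y)=\sum_{z\sim y}\kappa(y,z)$.

On $\Z^n$, we denote by $|\cdot|$ the $\ell^1$ norm and by $Q_\rho$ the cube $\{-\rho,\dots,\rho\}^n$. The letters $v,v'$ always stand for unit vectors $\pm e_i$. A \emph{grid graph} is $\Z^n$ with the edges $\{x,x+v\}$ and arbitrary weights. It is \emph{standard} if $w\equiv1$. On a grid graph, \cite[Proposition 2.1]{HMZ} gives
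\begin{equation}\label{eq:R}
\begin{aligned}
R(x)&=\sum_v\big(w(x,x+v)-w(x+v,x+2v)\big)-\Abs(x),\\
\Abs(x)&:=\sum_{v}\sum_{v'\perp v}|w(x,x+v)-w(x+v',x+v'+v)|.
\end{aligned}
\end{equation}

\subsection{The discrete positive mass conjecture and main results}

\begin{defi}[\cite{HMZ}]
A weighted graph $G$ is \textbf{asymptotically flat} of dimension $n$ if there are a grid graph $(\Z^n,w)$, a finite set $K\subset V$ and $\rho\in\Z_+$ with the following properties.
\begin{enumerate}[(i)]
\item At infinity $w\to1$, and $\Abs(x)+|R(x)|=O(|x|^{-p})$ for some $p>n$.
\item The subgraph induced on $V\setminus K$ is identified, with its weights, with $\Z^n\setminus Q_\rho$, and no edge joins $K$ to $\Z^n\setminus Q_{\rho+1}$.
\end{enumerate}
Its \textbf{ADM mass} is
$$E(G)=\frac1{2^nn}\lim_{s\to\infty}\ \sum_{x\in Q_s,\ x+v\notin Q_s}\big(w(x,x+v)-w(x+v,x+2v)\big).$$
\end{defi}

\begin{conj}[\cite{HMZ}]\label{conj}
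If $G$ is asymptotically flat and $R\ge0$, then $E(G)\ge0$, with equality exactly when $G$ is the standard grid graph.
\end{conj}

Two cases were settled in \cite{HMZ}. When $G$ is already a grid graph, the conjecture follows by summing \eqref{eq:R}. When $\kappa\ge0$ on every edge, the harmonic functions of \cite{HM} provide coordinates which determine the structure of $K$. Neither method applies in general, since there is no formula for $R$ in $K$ and single edges may have very negative curvature. Our main result removes both restrictions in all but finitely many dimensions.

\begin{thm}[Discrete positive mass theorem]\label{thm:main}
There is $n_0$ such that Conjecture~\ref{conj} holds in every dimension $n\ge n_0$. More precisely, for $n\ge n_0$ the standard grid graph is the only asymptotically flat graph of dimension $n$ with $R\ge0$.
\end{thm}

The difficulty lies in the rigidity part. A short argument shows that $w\equiv1$ outside a finite set, so that $E(G)=0$; see Lemma~\ref{lem:ext}. Theorem~\ref{thm:main} is then a special case of the next result, in which the unknown part of the graph may be infinite and may have any number of ends.

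\begin{thm}[Rigidity outside an orthant]\label{thm:orth}
Let $n\ge n_0$ and $\Omega=\{x\in\Z^n: x_i\le0\text{ for all }i\}$. Let $G$ be a weighted graph with $R\ge0$, and let $\iota:\Z^n\setminus\Omega\to V$ be injective. Suppose that for each $x$ at distance at least $2$ from $\Omega$, the neighbours of $\iota(x)$ are exactly the vertices $\iota(x+v)$, and the edges to them have weight $1$. Then $G$ is isomorphic to the standard grid graph.
\end{thm}

So the localization of \cite{CS} in thin cones has no counterpart inside an orthant. We also obtain a scalar curvature version of the result of \cite[Section 4]{HMZ} on local changes of a torus.

\begin{cor}\label{cor:tori}
Let $n\ge n_0$ and $N\ge2\rho+20$. Let $G$ be obtained from the torus $(\Z/N\Z)^n$ with unit weights by deleting $Q_\rho$ and attaching any finite weighted graph along $Q_{\rho+1}\setminus Q_\rho$. If $R\ge0$, then $G$ is $2n$-regular, $w\equiv1$ and $\kappa\equiv0$.
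\end{cor}

\begin{rem}
\begin{enumerate}[(i)]
\item The number $n_0$ is effective but very large. The proof does not decide the rigidity statement for $n<n_0$.
\item The orthant cannot be replaced by a half-space, because the subgraph $\{x_n\ge0\}$ of the standard grid has $\kappa\ge0$.
\end{enumerate}
\end{rem}

As in \cite{HMZ}, we assign coordinates from the outside inwards. We do not show that each new layer is standard. Instead we sum all defects against an exponential weight, an idea going back to Carleman \cite{Ca}, and prove that the sum $X$ satisfies $X\le X/2$. The dimension enters as follows. A non-lattice edge at $x$ has curvature of order $-n$, unless it is matched by further defects at most of the points $x+e_j$, where the weight is larger. On the other hand, it typically creates only a bounded amount of positive curvature. Much of the work goes into the exceptions to these two rules. One coordinate direction gets a much larger weight than the others, and is used to control the edge weights.

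Section~\ref{sec:pre} contains three elementary lemmas. The coordinates and the quantity $X$ are constructed in Section~\ref{sec:chart}. Sections~\ref{sec:extra}, \ref{sec:curv} and \ref{sec:weights} estimate the non-lattice edges, the curvature and the edge weights, in this order. The theorems are deduced in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:pre}

\subsection{An upper bound for the curvature}
For $A\subset V$, let $w(y,A)=\sum_{z\in A}w(y,z)$, and let $N(A)$ be the set of vertices having a neighbour in $A$. Put $\Deg(y)=w(y,V)$ and
$$M(y,z)=2w(y,z)+\sum_{z'\in V}\min(w(y,z'),w(z,z')).$$
Let $\kappa^\pm(y,z)\ge0$ be the positive and negative parts of $\kappa(y,z)$, and $\kappa^\pm(y)=\sum_{z\sim y}\kappa^\pm(y,z)$. The condition $R\ge0$ says that $\kappa^-(y)\le\kappa^+(y)$.

\begin{lemma}\label{lem:test}
Let $y\sim z$. Let $A\subset V\setminus B_1(y)$ and $A'\subset V\setminus B_1(z)$ be possibly empty sets with $d(A,A')\ge3$. Then
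$$\kappa(y,z)\le M(y,z)-w(z,A)+w(y,N(A)\setminus\{z\})-w(y,A')+w(z,N(A')\setminus\{y\}).$$
In particular, $\kappa(y,z)\le M(y,z)\le2\Deg(y)$.
\end{lemma}

\begin{proof}
If $f(y)=1$ and $f(z)=0$, then
$$\Delta f(z)-\Delta f(y)=2w(y,z)+\sum_{z'\ne y,z}\big(w(z,z')f(z')+w(y,z')(1-f(z'))\big).$$
Take $f=-1$ on $A$, $f=0$ on $N(A)\setminus A$, $f=2$ on $A'$ and $f=1$ on $N(A')\setminus A'$. At each remaining vertex take the value in $\{0,1\}$ which minimizes its summand. By the hypotheses, $f$ is well defined and $1$-Lipschitz.
\end{proof}

\subsection{Small subsets of the grid}
The following fact is well known; compare \cite{CFGS} for the cube.

\begin{lemma}\label{lem:orient}
The edges induced by a finite set $U\subset\Z^n$ can be oriented so that all out-degrees are at most $\log_2|U|$.
\end{lemma}

\begin{proof}
If a finite set of minimum degree $\delta$ is cut into two non-empty parts by a coordinate hyperplane, both parts have minimum degree at least $\delta-1$. By induction the set has at least $2^\delta$ points. Now repeatedly remove a point of smallest degree from $U$, orienting its remaining edges away from it.
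\end{proof}

\subsection{The weights near infinity}

\begin{lemma}\label{lem:ext}
Let $G$ be asymptotically flat of dimension $n\ge3$ with $R\ge0$. Then $w\equiv1$ outside a finite set. In particular, $E(G)=0$.
\end{lemma}

\begin{proof}
Let $u_i(x)=w(x,x+e_i)-1$ and $H_s=\{x:\sum_i x_i=s\}$. For large $s$ put
$$U_s=\sum_{x\in H_s}\sum_iu_i(x),\quad A_s=\sum_{x\in H_s}\sum_i|u_i(x)|,\quad T_s=\sum_{x\in H_s}\sum_{i\ne j}|u_i(x+e_j)-u_i(x)|.$$
The sum of $\Abs$ over $H_s$ is $T_s+2T_{s-1}+T_{s-2}$, so $\sum_sT_s<\infty$. Since $u_i\to0$, summation along rays in the directions $e_j$, $j\ne i$, gives $(n-1)A_s\le\sum_{s'\ge s}T_{s'}$. Thus $A_s$ is finite and tends to zero. The linear terms in \eqref{eq:R} sum over $H_s$ to $U_s+U_{s-1}-U_{s+1}-U_{s-2}$. Therefore
$$0\le\sum_{s'\ge s}\sum_{x\in H_{s'}}R(x)\le U_s-U_{s-2}-(n-1)(A_s+A_{s-2})\le-(n-2)(A_s+A_{s-2}).$$
Hence $A_s=0$ for large $s$. The same holds after any change of signs of the coordinates, and the resulting $2^n$ half-spaces cover all but finitely many edges.
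\end{proof}

\section{Coordinates on the graph}\label{sec:chart}

From now until Section~\ref{sec:end}, $G$ and $\iota$ are as in Theorem~\ref{thm:orth}. Fix an integer $m\ge10$, to be chosen at the end, and set
$$\Lambda=n^{3/4},\qquad\lambda=\Lambda^{1/m},\qquad r=20m^2,\qquad t=2\cdot64^r.$$
The dimension $n$ is large in terms of $m$, and $C$ denotes constants depending only on $m$. We write $A\lesssim B$ or $A=O_*(B)$ if $A\le\lambda^aB$ for an \emph{absolute} constant $a$, independent of $m$. This notation absorbs factors $C\log n\le\lambda$. We will often iterate an inequality $r$ times, using
$$(C\log n/\lambda)^r\le n^{-14m}.$$

\subsection{The chart}
Points of $\Z^n$ are called \emph{sites}, and points of $V$ \emph{vertices}. Let $e=e_n$. The directions $\pm e$ are \emph{vertical} and the others are \emph{horizontal}. From now on $j,l\in\{1,\dots,n-1\}$, and the sites $x+e_j$ are the \emph{upper neighbours} of $x$. Define the height, the weight and the weighted sum by
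$$h(x)=x_1+\dots+x_{n-1}+mx_n,\qquad\phi(x)=\lambda^{h(x)},\qquad\|f\|=\sum_x\phi(x)f(x).$$
The \emph{mass} $\|S\|$ of a set of sites is the weighted sum of its indicator. A horizontal step changes $\phi$ by the factor $\lambda^{\pm1}$, and a vertical step by $\Lambda^{\pm1}$.

Let $g(x)=x_n+\sum_j(x_j)_+$ and $\Gamma=\{g\le0\}$. After a translation we may assume that $g\le-10$ on $\Omega$. Sites with $g>5$ are \emph{remote}. Summing first over $x_n$ shows that the non-remote sites have finite mass. In particular, only finitely many of them lie above a given height.

We construct a partial map $\pi:\Z^n\to V$. A site is \emph{active} if $\pi$ is defined there, and it is then a \emph{label} of its image. As an argument of $w$, $\kappa$, $M$ or $\Deg$, an active site stands for its image, and $w=0$ at inactive sites. Put
$$N_x=\{\pi(x+v):x+v\text{ active}\},\qquad N_x^*=\{\pi(x+v):x+v\text{ active},\ v\ne-e\}.$$
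The set $P(x)$ of \emph{ports} of an active site $x$ consists of the neighbours $z\notin N_x^*$ of $\pi x$ with
\begin{equation}\label{eq:port}
\sum_j\min(1,w(z,x-e+e_j))\ge0.8n.
\end{equation}

Set $\pi=\iota$ outside $\Gamma$, and go through the sites $u\in\Gamma$ in order of non-increasing height. The set $P(u+e)$ depends only on sites higher than $u$. If $u+e$ is active and has a port, let $u$ \emph{choose} one. The \emph{rank} of $u$ is the number of sites, up to and including $u$, which have chosen this vertex. If the rank is at most $t$, let $\pi u$ be the chosen vertex. In all other cases $u$ is inactive.

If $u\notin\Gamma$, then the sites $u+e_j$ and $u+e+v$ lie outside $\Gamma$, so $P(u+e)=\{\pi u\}$. Thus the chart has two properties, which we use throughout.
\begin{itemize}
\item Every vertex has at most $t+1$ labels.
\item If $u$ is active, then $u+e$ is active and $\pi u\in P(u+e)$.
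\end{itemize}

\subsection{Defects}
The functions below are defined on active sites and are zero elsewhere. Let
$$W^+(x)=\sum_z\big(w(x,z)-1_{N_x}(z)\big)_+,\qquad W^-(x)=2n-\sum_{z\in N_x}\min(1,w(x,z)),$$
and $W=W^++W^-$. Then $\Deg(x)=2n+W^+(x)-W^-(x)$, and each of the quantities
$$2n-|N_x|,\qquad\sum_z|w(x,z)-1_{N_x}(z)|,\qquad\sum_v\min(1,|w(x,x+v)-1|)$$
is at most $W(x)$. We also set
$$k(x)=\min(1,\kappa^+(x)/n),\qquad D(x)=(1-w(x,x-e))_+.$$
Our aim is to prove the vanishing of
\begin{equation}\label{eq:X}
X=\big\|\min\big(n,W^++(W^--2)_+\big)\big\|+n^{-0.3}\|\min(1,W)\|+\|k\|.
\end{equation}
Note that $\|\min(n,W)\|\le3n^{0.3}X$. All defects considered in the paper vanish at remote sites, and we only sum bounded functions. So all weighted sums are finite, and may be absorbed into the left side of an inequality.

An \emph{incidence} is a pair $(x,z)$ with $x$ active and $z\sim\pi x$. It is a \emph{lattice} incidence if $z\in N_x$, and \emph{extra} otherwise. Let $\ex(x)$ be the number of extra incidences at $x$, and put
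$$\cost(x,z)=W(x)+M(x,z)+\kappa^-(x,z).$$
The incidence is \emph{cheap} if its cost is at most $n/100$, and \emph{costly} otherwise.

The next quantity measures how well $z$ follows the step from $x$ to $x'=x+e_j$. Let $f_j=0$ if $x'$ is inactive, and $f_j=1$ if $z\in B_1(\pi x')$. Otherwise let
$$f_j=\min\big(1,w(z,N(\pi x')\setminus\{\pi x\})\big).$$
Call $j$ \emph{generic} for $(x,z)$ if $b_j=x_j$ for every label $b$ of $z$ with $|b-x|\le3$. All but $C$ indices are generic.

\begin{lemma}\label{lem:follow}
Let $(x,z)$ be an incidence.
\begin{enumerate}[(i)]
\item $w(z,V\setminus B_1(\pi x))\le2n+\cost(x,z)$.
\item $\sum_j(1-f_j)\le\cost(x,z)$.
\item Let $j$ be generic and $x'=x+e_j$. Then $z\notin N_{x'}\cup\{\pi x'\}$. If $(x,z)$ is extra, then also $z\notin N_{x'+v}$ for all $v\ne-e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:test} with $y=\pi x$, $A=N(z)\setminus B_1(\pi x)$ and $A'=\varnothing$. For (ii), take $A=\varnothing$ and let $A'$ consist of the vertices $\pi(x+e_j)$ with $f_j<\min(1,w(x,x+e_j))$. The sum of $w(x,x+e_j)-f_j$ over these vertices is at most $M(x,z)+\kappa^-(x,z)$. Inactive sites, repeated images and weights below $1$ contribute at most $W^-(x)$ in total. For (iii), a label $x+e_j+v$ or $x+e_j+v+v'$ of $z$ must contain the step $-e_j$. This would give $z=\pi x$ or $z\in N_x$, respectively.
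\end{proof}

\subsection{Sites with the same image}
Two distinct sites with the same image are \emph{clones}. Give an ordered clone pair $(b,b')$ the weight $\min(\phi(b),\phi(b'))$, and let $I_\rho$ be the total weight of the pairs with $|b-b'|\le\rho$. It is finite, since each pair meets $\Gamma$. Let $\cR_\tau$ be the set of active sites in $\Gamma$ of rank greater than $\tau$.

\begin{prop}\label{prop:clone}
We have $I_8\le CX/n$. Moreover, $I_\rho+\|\cR_2\|\le C\rho\, n^{8m}X$ for all $\rho\ge1$.
\end{prop}

\begin{proof}
\textit{Step 1. Move a pair by one step.} We claim that for $\rho\le8+2r$,
\begin{equation}\label{eq:I1}
I_\rho\le CX/n+(C/\lambda)I_{\rho+2}.
\end{equation}
Pairs containing a site with $W>n/100$ contribute at most $CX/n$. For any other pair, $N_b$ and $N_{b'}$ differ in at most $n/50$ vertices. Hence for at least $0.9n$ indices $j$ we have $\pi(b+e_j)=\pi(b'\pm e_l)$ for some $l$, where neither $j$ nor $l$ is in the support of $b-b'$. This gives a new clone pair. One of the two signs occurs at least $0.4n$ times.

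With the plus sign, the weight is multiplied by $\lambda$, and a new pair arises in at most $(t+1)n$ ways. With the minus sign, the weight drops at most by the factor $\lambda$. A new pair then arises in at most $(\rho+2)^2$ ways, since $j$ and $l$ lie in the support of its difference. As $\lambda^2\le n$, this proves \eqref{eq:I1}.

\textit{Step 2. Attach an isometry to a clean pair.} Let $\cD$ be the set of active sites which have $W\ge1/2$ or a clone within distance $4$. Then $\|\cD\|\le n^3(X+I_4)$. A clone pair $(b,b')$ is \emph{clean} if no site of $\cD$ is within distance $2$ of $b$ or $b'$.

If $W(b)<1/2$, then $N_b=\{z:w(b,z)>1/2\}$, and this set has $2n$ elements. So a clean pair determines a permutation $A$ of the unit vectors with $\pi(b+v)=\pi(b'+Av)$. Let $v\perp v'$. The vertex $\pi(b+v+v')$ has a label next to $b'+Av$ and a label next to $b'+Av'$. By cleanness these labels coincide and differ from $b'$. Hence $Av\perp Av'$, and the label is $b'+Av+Av'$. It follows that $A$ is a signed permutation matrix. If the pair $(b+v,b'+Av)$ is also clean, its matrix agrees with $A$ on $-v$ and on all $v'\perp v$, so it equals $A$.

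\textit{Step 3. Translate a clean pair along a ray.} Call $A$ a \emph{fold} if $h\circ A=-h$. We choose a vector $\omega=\omega(A)\in\Z^n$ with $|\omega|\le4m$.

If $A$ is not a fold, we require $h(\omega)>0$ and $h(A\omega)>0$. When $h\circ A=h$, take $\omega=e_1$. Otherwise the two linear forms are independent, since they have the same Euclidean norm, and Cramer's rule for a non-zero $2\times2$ minor gives $\omega$. If $A$ is a fold, take $\omega=e_1-e_l$, where $l\ne1$ and $Ae_1\ne-e_l$. Then $h(\omega)=h(A\omega)=0$ and $A\omega\ne\omega$.

Move the pair step by step through $(b+i\omega,b'+iA\omega)$, $i=0,1,\dots$, along shortest segments. Both sites eventually leave $\Gamma$, and $\pi$ is injective outside $\Gamma$. So we meet a clone pair which is not clean. Call the last pair $(b+i\omega,b'+iA\omega)$ before it the \emph{end pair}. It has a site within distance $4m+2$ of $\cD$, so all end pairs together have weight at most $Cn^{7m+4}\|\cD\|$. The same bound holds for all unclean pairs.

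An end pair determines $A$ and $\omega$. If $A$ is not a fold, the weights grow geometrically along the ray. If $A$ is a fold, they are constant, and at most $2\rho+1$ pairs on the ray have distance at most $\rho$. Thus $I_\rho$ is at most $C\rho\,n^{7m+4}\|\cD\|$, and so is the total weight of the pairs which are not clean folds.

A site $b\in\cR_2$ has two clones of height at least $h(b)$. The three pairs among these sites cannot all be clean folds, since their matrices compose. We conclude that
$$I_\rho+\|\cR_2\|\le C\rho\,n^{8m}(X+I_4).$$
Applying \eqref{eq:I1} $r$ times now gives $I_8\le CX/n+Cn^{-6m}(X+I_8)$. Both assertions follow.
\end{proof}

\section{Extra edges}\label{sec:extra}

\subsection{Propagation of extra incidences}
A \emph{family} $\cF$ is a set of incidences. Let $\cF(x)$ be the number of its members at $x$, and $[\cF]_\tau=\|\min(\tau,\cF(\cdot))\|$. The family is \emph{polynomial} if each vertex occurs in at most $n^C$ members. Let $\cE$ be the family of all cheap extra incidences. Put
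$$\sigma(x)=\frac1n\sum_v\min(n,W^+(x+v)),\qquad\beta(x)=\sigma(x)+\frac1n\sum_{z:\,(x,z)\text{ costly}}\cost(x,z).$$
Then $\|\sigma\|\le3\lambda X$.

An active site is \emph{mild} if $W(x),\sigma(x)\le10^{-4}n$. It is \emph{regular} if in addition $\cE(x)<n^r$. Let $\cI$ be the set of active sites which are not regular. An edge of $G$ is \emph{strong} if its weight is at least $n^{-3r}$, and \emph{weak} otherwise.

For an incidence $(x,z)$ there are at most $2(t+1)$ directions $v$ with $z\in N_{x+v}$. Hence
\begin{equation}\label{eq:M}
M(x,z)\le C+2W^+(x)+\sum_{v:\,z\notin N_{x+v}}\min(1,w(z,x+v)).
\end{equation}
For any set $Z$ of at most $2n$ neighbours of $\pi x$, this gives
\begin{equation}\label{eq:MZ}
\sum_{z\in Z}M(x,z)\le|Z|(C+2W^+(x))+2n\sigma(x).
\end{equation}

\begin{lemma}\label{lem:reg}
If $x$ is mild, then $\beta(x)\le C(\sigma(x)+\kappa^+(x)/n)$. If $x$ is regular, then $\pi x$ has at most $n^{r+1}$ neighbours, and each of them lies on at most $n^{5r}$ strong edges.
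\end{lemma}

\begin{proof}
Let $Z$ be the set of neighbours with $M(x,z)\ge n/300$. Applying \eqref{eq:MZ} to subsets of $Z$ shows that $|Z|\le n$ and $\sum_ZM(x,z)\le4n\sigma(x)$. A costly incidence has $\max(M,\kappa^-)\ge n/300$, and its cost is at most three times this maximum. Since $\kappa^-(x)\le\kappa^+(x)$, the first claim follows.

At a regular site, at most $n^r+3n$ edges have positive curvature, and each has $\kappa\le5n$. So $\kappa^-(x)\le10n^{r+1}$. This bounds the number of costly incidences by $Cn^r$ and their costs by $Cn^{r+1}$. By Lemma~\ref{lem:follow}(i), every neighbour $z$ has $\sum_{z'}\min(1,w(z,z'))\le n^{r+2}$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Y=\|\min(n,\beta)\|$. For every integer $\tau\ge1$,
\begin{equation}\label{eq:stepE}
[\cE]_\tau\le\frac C\lambda\big\|\min(\tau,n\cE(\cdot)+n\beta)\big\|.
\end{equation}
For each polynomial family $\cF\subset\cE$ there is a polynomial family $\cF'\subset\cE$ with
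\begin{equation}\label{eq:stepF}
[\cF]_n\le\frac{C\log n}\lambda\big([\cF']_n+Y+n\|\cI\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Select $\min(\tau,\cE(x))$ cheap extra incidences at each site $x$. For each generic $j$, a selected incidence $(x,z)$ sends the amount $f_j$ to the site $x'=x+e_j$. If $z\sim\pi x'$, the amount goes to $(x',z)$, which is extra by Lemma~\ref{lem:follow}(iii). Otherwise we split it among the incidences $(x',z')$ with $z'\ne\pi x$, giving each at most $w(z,z')$. By Lemma~\ref{lem:follow}(ii), each selected incidence sends at least $0.98n$. Each site receives at most $n\tau$.

Suppose that, for fixed $z$ and $x'$, at most $\Theta$ of the incidences $(x'-e_j,z)$ send to $x'$. By Lemma~\ref{lem:follow}(i), the incidence $(x',z')$ receives at most $\Theta(1+2n+\cost(x',z'))$. By Lemma~\ref{lem:follow}(iii), a lattice incidence $(x',\pi(x'+v))$ also receives at most $\Theta W^+(x'+v)$. So $x'$ receives at most $C\Theta n(\cE(x')+\beta(x'))$. With $\Theta=n$ and $\phi(x')=\lambda\phi(x)$ we obtain \eqref{eq:stepE}.

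For \eqref{eq:stepF}, select from $\cF$ with $\tau=n$. For each $z$, apply Lemma~\ref{lem:orient} to the sites $x$ with $(x,z)\in\cF$ together with their lattice neighbours. Cancel the transfers from $(x,z)$ along edges oriented away from $x$. Each incidence loses at most $C\log n$, and we can now take $\Theta=C\log n$. If $x'$ is regular, also cancel the transfers through weak edges $\{z,z'\}$. By Lemma~\ref{lem:reg}, each incidence loses at most $1$ in this way.

Let $\cF'$ consist of the cheap extra incidences at regular sites which still receive something. It is polynomial by Lemma~\ref{lem:reg}. A regular site receives at most $Cn\log n\,\min(n,\cF'(x')+\beta(x'))$, and any other site receives at most $n^2$.
\end{proof}

\begin{prop}\label{prop:poly}
We have $\|\cI\|\lesssim X/n$ and $\|\{\ex\ge1\}\|\lesssim nX$. Every polynomial family $\cF$ of extra incidences satisfies $[\cF]_n\lesssim X$.
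\end{prop}

\begin{proof}
Taking $\tau=1$ in \eqref{eq:stepE} gives $[\cE]_1\le nY$. The numbers $\alpha_i=n^{-i}[\cE]_{n^i}$ satisfy $\alpha_1\le nY$ and, by \eqref{eq:stepE}, $\alpha_{i+1}\le(C/\lambda)(\alpha_i+Y/n)$ for $i\ge1$. Hence $\alpha_r\le CY/(\lambda n)$. Adding the sites which are not mild,
\begin{equation}\label{eq:irr}
n\|\cI\|\le CY/\lambda+C\lambda X.
\end{equation}
Next apply \eqref{eq:stepF} $r$ times, and bound the last family by $n[\cE]_1$. For polynomial $\cF\subset\cE$ this yields
\begin{equation}\label{eq:FY}
[\cF]_n\le\frac{C\log n}\lambda(Y+\lambda X).
\end{equation}

It remains to bound $Y$. Let $\cF_0$ consist of the incidences $(x,z)\in\cE$ such that $x$ is regular and $z$ is joined to $\pi x$ by a path of one or two strong edges. It is polynomial by Lemma~\ref{lem:reg}. At a regular site, the values of $M$ on $\cE\setminus\cF_0$ add up to at most $1$. Use $\kappa\le M$, and apply \eqref{eq:MZ} to the lattice incidences and to those with $M\ge n/300$. We get
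$$\kappa^+(x)\le Cn\big(1+W^+(x)+\sigma(x)+\cF_0(x)\big).$$
If $W^+(x)+\sigma(x)+\cF_0(x)\le1$, this implies $\kappa^+(x)/n\le Ck(x)$. So by Lemma~\ref{lem:reg}, at every regular site
$$\min(n,\beta)\le Ck+C\min(n,W^++\sigma+\cF_0(\cdot)).$$
Thus $Y\le n\|\cI\|+C\lambda X+C[\cF_0]_n$, and \eqref{eq:irr} and \eqref{eq:FY} give $Y\le C\lambda X$. All assertions follow, since a site carries at most $100\beta(x)$ costly incidences.
\end{proof}

\subsection{Young incidences}
Let $\cM$ be the set of active sites which are not regular, or have $W(x)>\sqrt n/10$, or have an incidence with $M(x,z)>\sqrt n$.

\begin{lemma}\label{lem:M}
$\|\cM\|\lesssim n^{-1/2}X$.
\end{lemma}

\begin{proof}
We only need to consider regular sites $x$ with $W(x)\le\sqrt n/10$ and with a neighbour $z_x$ such that $M(x,z_x)>\sqrt n$. For these, the horizontal terms in \eqref{eq:M} add up to at least $\sqrt n/2$. In particular $z_x$ has a strong edge to some $\pi(x+v)$, so the family of all $(x,z_x)$ is polynomial.

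For each $z$, orient the lattice edges at the sites with $z_x=z$ by Lemma~\ref{lem:orient}, and drop the terms whose edge points away from $x$. At least $\sqrt n/3$ remains for each $x$. Charge each remaining term to the site $b=x+v$. This site is charged at most $\min(2n,C\log n\,W^+(b))$, which proves the lemma.
\end{proof}

Let $\cY_0$ be the family of lattice incidences. Let $\cY_{i+1}$ consist of $\cY_0$ and all incidences $(x,z)$ with the following property: $x$ is regular, and there is $(x+e_j,z')\in\cY_i$ such that $z'=z$ or $\{z,z'\}$ is strong. By Lemma~\ref{lem:reg}, the families $\cY_0,\dots,\cY_r$ are polynomial. The members of $\cY_r$ are called \emph{young}.

Let $\cO_i$ be the union of $\cI$ and the set of sites carrying an incidence outside $\cY_i$. Let $\cO_i'$ be the set of regular sites carrying a cheap incidence outside $\cY_i$. Write $\cO=\cO_r$ and $\cO'=\cO_r'$.

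\begin{lemma}\label{lem:old}
We have
$$\|\cO\|\le C\|k\|+O_*(n^{-1/2}X),\qquad\|\cO'\|\le\frac C\lambda\|k\|+O_*(n^{-1/2}X).$$
Consequently,
\begin{equation}\label{eq:ex}
\|\{\ex\ge1\}\|\lesssim X,\qquad\sum_{x\notin\cO}\phi(x)\min(n,\ex(x))\lesssim X.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be regular and let $(x,z)\notin\cY_{i+1}$ be cheap. If $j$ is generic and $x+e_j\notin\cO_i$, then only weak edges contribute to $f_j$, so $f_j\le1/n$. By Lemma~\ref{lem:follow}(ii), at least $n/2$ upper neighbours of $x$ lie in $\cO_i$. Also, a costly incidence at a site outside $\cM$ forces $k\ge1/200$. Thus
$$\|\cO'_{i+1}\|\le\frac2\lambda\|\cO_i\|,\qquad\|\cO_i\|\le\|\cO_i'\|+200\|k\|+\|\cM\|.$$
Iterate, starting from $\|\cO_0\|\lesssim nX$. For \eqref{eq:ex}, apply Proposition~\ref{prop:poly} to $\cY_r\setminus\cY_0$.
\end{proof}

\subsection{Chords and bridges}
We now count the short paths in $G$ which do not come from the grid.

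\begin{lemma}\label{lem:chord}
Let $i\ge0$, and let $S$ be a set of vectors $s\in\Z^n$ with $2\le|s|\le4$ and $s_n=i$. The sites $u$ with $\pi u\sim\pi(u+s)$ for some $s\in S$ have mass
$$\lesssim\Lambda^{-i}(1+|S|/n)X+X/n.$$
\end{lemma}

\begin{proof}
The extra incidences of the form $(u+s,\pi u)$ constitute a polynomial family. Each of them comes from at most $t+1$ sites $u$, and each site $u+s$ comes from at most $|S|$. Proposition~\ref{prop:poly} gives the first term. If $(u+s,\pi u)$ is a lattice incidence, then $u$ has a clone $u+s+v$. These sites have mass $\lesssim I_8\lesssim X/n$ if $i\ge1$, and $\lesssim\Lambda I_8\lesssim X$ if $i=0$.
\end{proof}

Let $\cY$ consist of the young incidences and the incidences given by strong edges at regular sites. It is polynomial. A \emph{bridge} between active sites $c,c'$ is a common neighbour $z$ of $\pi c$ and $\pi c'$ such that $(c,z)$ or $(c',z)$ belongs to $\cY$, and $z$ is not the image of a common lattice neighbour of $c$ and $c'$.

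\begin{lemma}\label{lem:bridge}
Let $\ell\in\{1,2,3\}$ and $s\in\{0,1\}$. Consider the pairs $(c,v)$, with $v$ horizontal, such that there is a bridge between $c$ and $c'=c+\ell v-se$. The sum of $\phi(c)$ over these pairs is $\lesssim\Lambda^sX$.
\end{lemma}

\begin{proof}
Choose one bridge $z$ for each pair. Suppose that $z$ has a label $b'=c'+v'$. Then $b'-c+se=\ell v+v'$ is non-zero, because $b'$ is neither $c$ nor a common lattice neighbour. So the direction of $v$ lies in the support of this vector, and $c$ and $b'$ determine $v$ up to four choices. The same holds for $c'$ and a label $b$ of $z$ next to $c$.

If exactly one of $(c,z)$ and $(c',z)$ is extra, charge the pair to it. By the above, an incidence is charged at most $C$ times. The incidences $(c,z)$ and $(c',z)$ form a polynomial family. For each $z$, project the corresponding sites to $\Z^{n-1}$ and apply Lemma~\ref{lem:orient} in each coset of $\ell\Z^{n-1}$. If both incidences are extra, charge the pair to the one at the tail of the oriented edge. Altogether an incidence is charged at most $C\log n$ times, and a site at most $4n$ times. By Proposition~\ref{prop:poly}, these pairs contribute $\lesssim\Lambda^sX$.

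If both are lattice incidences, then $z$ has distinct labels $b$ and $b'$ next to $c$ and $c'$. A given clone pair $(b,b')$ arises from at most $Cn$ pairs $(c,v)$, and from at most $C$ pairs in which $b-c$ or $b'-c'$ is vertical. The contribution is therefore $\lesssim\Lambda^s(n+\Lambda)I_8\lesssim\Lambda^sX$.
\end{proof}

\section{Curvature estimates}\label{sec:curv}

\subsection{Straight edges}
For a regular site $x$, let $\eta(x)$ be the total weight of the weak edges at $\pi x$. It is at most $n^{1-2r}$, and it vanishes unless $\ex(x)\ge1$ or $W(x)\ge1/2$. So $\|\eta\|\le n^{-10}X$.

Let $x$ be active, $x'=x+v$, $p=x-v$ and $q=x+2v$. The lattice edge $(x,x')$ is \emph{straight} if the following hold.
\begin{itemize}
\item The sites $p,x,x',q$ are regular and have distinct images.
\item The weights $w(p,x)$, $w(x,x')$ and $w(x',q)$ are at least $1/2$.
\item There is no bridge between $x$ and $q$ or between $p$ and $x'$, and $d(\pi p,\pi q)=3$.
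\end{itemize}
Otherwise it is \emph{crooked}. For a straight edge, Lemma~\ref{lem:test} with $A=\{\pi q\}$ and $A'=\{\pi p\}$ gives
\begin{equation}\label{eq:straight}
\kappa(x,x')\le M(x,x')-w(x,p)-w(x',q)+\eta(x)+\eta(x').
\end{equation}

\begin{lemma}\label{lem:crooked}
The sum of $\phi(x)$ over the crooked horizontal edges $(x,x')$ is at most
$$\frac{2n}\lambda\|\cO\|+O_*(n^{0.3}X).$$
The sites $x$ such that $x-e$ is active and $(x,x-e)$ is crooked have mass $\lesssim\sqrt nX+\Lambda\|D\|$.
\end{lemma}

\begin{proof}
For horizontal edges, small weights contribute $\lesssim\|\min(n,W)\|$. This includes the case of inactive sites. Irregular sites contribute $\lesssim n\|\cI\|$, equal images contribute $\lesssim I_8$, and bridges between any two of the four sites contribute $\lesssim X$. For a remaining edge, $\pi p\not\sim\pi q$, as otherwise $\pi p$ would be a bridge between $x$ and $q$. If $d(\pi p,\pi q)=2$ without a bridge, then both $p$ and $q$ lie in $\cO$. One of them is $x+e_j$ or $x+2e_j$, which gives the first term.

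For the edge $(x,x-e)$, small weights contribute $\lesssim\Lambda\|D\|$. Irregular sites and equal images contribute $\lesssim\Lambda^2X/n=\sqrt nX$. By \eqref{eq:ex} we may assume that $\ex(x)=\ex(x+e)=0$. A remaining failure then means that $\pi(x-e)$ or $\pi(x-2e)$ is adjacent to $\pi b$, where $b$ is a lattice neighbour of $x$ or $x+e$ whose last coordinate is larger by at least $2$. Lemma~\ref{lem:chord} with $i\ge2$ and $|S|\le4n$ bounds the mass of these $x$ by $O_*(X+\Lambda^2X/n)$.
\end{proof}

\subsection{The positive part of the curvature}

\begin{prop}\label{prop:k}
$\|k\|+\|\cO\|\lesssim n^{-1/2}X$ and $\|D\|\lesssim n^{-1/4}X$.
\end{prop}

\begin{proof}
\textit{Step 1. Bound $k$ in terms of $D$.} On $\cM\cup\cO'$ use $k\le1$. Let $x$ be any other active site. An extra incidence at $x$ with positive curvature is cheap, hence young, and has $\kappa\le\sqrt n$. So the extra incidences contribute $\lesssim n^{-1/2}X$ to $\|k\|$.

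For a lattice incidence $(x,\pi x')$, we have $M(x,x')\le\sqrt n$. If there is no bridge between $x$ and $x'$, then
\begin{equation}\label{eq:nobridge}
M(x,x')\le2w(x,x')+\eta(x).
\end{equation}
The sum of $\phi(x)$ over the edges $(x,x')$ with a bridge is $\lesssim X$. For horizontal edges this is Lemma~\ref{lem:bridge}. For a vertical edge $\{u,u+e\}$, a bridge implies $\ex(u+e)\ge1$ or $\pi u\sim\pi(u+e+v)$ for some $v\ne-e$, and we use \eqref{eq:ex} and Lemma~\ref{lem:chord}. So these edges also contribute $\lesssim n^{-1/2}X$.

On the other edges use \eqref{eq:nobridge}, together with \eqref{eq:straight} if the edge is straight. This gives
$$\kappa(x,x')\le2(w(x,x')-1)+\eta(x)+\begin{cases}2&\text{if crooked},\\ (1-w(x,p))+(1-w(x',q))+\eta(x)+\eta(x')&\text{if straight}.\end{cases}$$
The positive parts of the terms containing $w$ have weighted sum $\lesssim n^{0.3}X+\Lambda\|D\|$. By Lemmas~\ref{lem:M}, \ref{lem:old} and \ref{lem:crooked},
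$$\|k\|\le\frac C\lambda\|k\|+O_*\Big(n^{-1/2}X+\frac\Lambda n\|D\|\Big).$$
Therefore
\begin{equation}\label{eq:kD}
\|k\|\lesssim n^{-1/2}X+n^{-1/4}\|D\|.
\end{equation}

\textit{Step 2. Bound $D$ in terms of $k$.} Let $x$ be active, $x'=x+e_j$, $p=x-e_j$, $q=x+2e_j$ and $b=x'-e$. Call $(x,j)$ \emph{good} if the following hold: $(x,x')$ is straight, $p\notin\cO$, the active sites among $p,x,x',q,b,x-e$ have distinct images, and none of the pairs $\{x,x'\}$, $\{x,b\}$, $\{p,b\}$ has a bridge. By Proposition~\ref{prop:clone} and Lemmas~\ref{lem:old}, \ref{lem:bridge} and \ref{lem:crooked}, the sum of $\phi(x)$ over the other pairs $(x,j)$ is $\lesssim n\|k\|+\Lambda X$.

Let $(x,j)$ be good and $b$ active. Then $d(\pi p,\pi b)\ge3$. Indeed, a common neighbour would be a bridge, since $p\notin\cO$. If $\pi p\sim\pi b$, then $\pi p$ would be a bridge between $x$ and $b$. Apply Lemma~\ref{lem:test} to the edge $\{\pi x,\pi x'\}$ with $A=\{\pi q,\pi b\}$ and $A'=\{\pi p\}$. We obtain
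\begin{align*}
w(x',b)-w(x,x-e)\le{}&\kappa^-(x,x')+2(w(x,x')-1)\\&+(1-w(x,p))+(1-w(x',q))+2\eta(x)+\eta(x').
\end{align*}
So $D(x)-D(x')$ is at most the sum of the positive parts of the terms on the right, each truncated at $1$. If $b$ is inactive, then $D(x)\le1=D(x')$. Average over $j$ and sum against $\phi(x)$. This gives
$$\|D\|\le\|D\|/\lambda+O_*(\|k\|+n^{-1/4}X).$$
Together with \eqref{eq:kD} and Lemma~\ref{lem:old}, this proves the proposition.
\end{proof}

\section{Estimates for the edge weights}\label{sec:weights}

We compare the weights at a site $u$ with those at $u+e$, where $\phi$ is larger by the factor $\Lambda$.

\subsection{Small defects}

\begin{prop}\label{prop:small}
$\|\min(1,W)\|\lesssim n^{1/4}X$.
\end{prop}

\begin{proof}
For active $u$, put $x=u+e$ and $q=u-e$. Discard $u$ in each of the following cases.
\begin{itemize}
\item The site $q$ is inactive, or $W(x)\ge1/2$.
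\item Some site $c\ne u$ with $|c-x|\le1$ has $\ex(c)\ge1$.
\item Some site within distance $1$ of $u$ has a clone $b$ with $|b-u|\le3$ and $b_n\ge u_n$.
\item We have $\pi q\sim\pi b$ for some $b$ with $|b-x|\in\{0,2\}$.
\end{itemize}
These sets have mass $\lesssim\|D\|+X$, $\lesssim nX/\Lambda$, $\lesssim nI_8$ and, by Lemma~\ref{lem:chord}, $\lesssim nX/\Lambda$. Each of these bounds is $\lesssim n^{1/4}X$.

For a remaining $u$, we have $d(\pi q,\pi(x+v))\ge3$ for all $v\ne-e$. Hence $M(x,u)=2w(x,u)$. Let $J$ be the set of horizontal $v$ with $w(u,u+v)<1$. Apply Lemma~\ref{lem:test} to the edge $\{\pi x,\pi u\}$ with $A=\{\pi q\}$ and $A'=\{\pi(x+v):v\in J\cup\{e\}\}$. The only elements of $N_u$ which can lie in $N(A')$ are $\pi x$ and $\pi(u+v)$, $v\in J$. Therefore
$$\sum_{v\in J}(1-w(u,u+v))\le\kappa^-(x,u)+CW(x)+D(u)+W^+(u).$$
The active lattice neighbours of $u$ have distinct images, so $W^-(u)$ exceeds the left side by at most $D(u)+W(x)$. Truncate at $1$ and sum, using $\min(1,\kappa^-(x,u))\le nk(x)$.
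\end{proof}

\subsection{Sound sites and stray vertices}
An active site is \emph{tame} if $x\notin\cM\cup\cO$, $\ex(x)\le\sqrt n$, $\sigma(x)\le\sqrt n$ and $k(x)\le10^{-3}$. By the preceding results,
\begin{equation}\label{eq:tame}
\|\{\text{active, not tame}\}\|\lesssim n^{-1/2}X,\qquad\sum_{x\text{ tame}}\phi(x)\ex(x)\lesssim X.
\end{equation}
All incidences at a tame site are cheap. A vertex $z$ is \emph{slow} if it is adjacent to the image of a tame site $x$. Splitting $V$ into $B_1(\pi x)$ and its complement, and using Lemma~\ref{lem:follow}(i), we get
\begin{equation}\label{eq:slow}
\sum_{z'}\min(1,w(z,z'))\le5n,\qquad\sum_{z'}\min(n,w(z,z'))\le3n^{3/2}.
\end{equation}

\begin{lemma}\label{lem:rank}
A slow vertex is a port of at most $C$ sites. The sites of rank greater than $t$ have mass $\lesssim n^{-1/2}X/\Lambda$.
\end{lemma}

\begin{proof}
Let $z$ be slow and $1\le\tau\le t$. Let $S$ be a set of active sites containing at most $\tau+1$ labels of each vertex. Then fewer than $32\tau$ sites $u$ satisfy
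\begin{equation}\label{eq:few}
\sum_{j:\,u+e_j\in S}\min(1,w(z,u+e_j))\ge0.4n.
\end{equation}
Indeed, two sites have at most one common upper neighbour. So $32\tau$ such sites would give $32\tau(0.4n-32\tau)\le5n(\tau+1)$ by \eqref{eq:slow}, which is false. Taking for $S$ all active sites proves the first claim.

Now let $S$ be the set of active sites outside $\cR_\tau$. A site which chose $z$ and fails \eqref{eq:few} has at least $0.4n$ upper neighbours in $\cR_\tau$, by \eqref{eq:port}. Over all slow $z$, these sites have mass at most $(3/\lambda)\|\cR_\tau\|$. The sites of rank greater than $64\tau$ which chose $z$ and satisfy \eqref{eq:few} can be matched to distinct sites of rank at most $64\tau$ which chose $z$ and fail it. The latter are at least as high. Finally, if $u$ chose a vertex which is not slow, then $u+e$ is not tame. So the sites of rank greater than $64\tau$ have mass at most
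$$(3/\lambda)\|\cR_\tau\|+O_*(n^{-1/2}X/\Lambda).$$
Apply this $r$ times, starting from $\tau=2$, and use Proposition~\ref{prop:clone}.
\end{proof}

For each vertex $z$, consider the tame sites at which $z$ is an extra neighbour. There are at most $n^C$ of them, since these incidences are young. Orient the lattice edges at these sites by Lemma~\ref{lem:orient}. An index $j$ is \emph{blocked} at $x$ if, for some $z$, the site $x+e_j$ is one of them and the edge points from $x+e_j$ to $x$. A tame site $x'$ blocks at most $C\log n\,\ex(x')$ edges. By \eqref{eq:tame}, the sites with more than $n/100$ blocked indices have mass $\lesssim X/n$.

\begin{defi}
A tame site $x$ is \emph{supported} if at most $n/100$ indices are blocked at $x$, and at most $n/100$ of its upper neighbours are active but not sound. It is \emph{sound} if it is supported and $P(x)$ is empty or equal to $\{\pi(x-e)\}$.
\end{defi}

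Here remote sites are sound, and the other sites are classified by descending induction on the height. Let $U$ be the mass of the active sites which are not sound, and $U'$ the mass of those which are not supported. Then
\begin{equation}\label{eq:U'}
U'\le\frac{100}\lambda U+O_*(n^{-1/2}X).
\end{equation}

Let $L_s$ be the set of vertices $z$ which are an extra neighbour, but not a port, of some supported site of height $s$. We call them \emph{stray}. Every extra neighbour of a sound site is stray.

\begin{lemma}\label{lem:stray}
$\sum_s\lambda^s|L_s|\le CX/n$.
\end{lemma}

\begin{proof}
For $z\in L_s\setminus L_{s+1}$, choose a site $x$ as in the definition of $L_s$. Keep the generic unblocked indices $j$ for which $x'=x+e_j$ is sound. Their $f_j$ add up to at least $0.96n$. For these indices $z\notin B_1(\pi x')$, by Lemma~\ref{lem:follow}(iii) and since $z\notin L_{s+1}$. So $f_j$ is at most the sum of $\min(1,w(z,z'))$ over the neighbours $z'\ne\pi x$ of $\pi x'$.

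The terms with $z'=\pi(x'-e)$ add up to less than $0.8n$, because $z\notin P(x)$. The other terms are of two kinds. If $z'$ is extra at $x'$, then $z'\in L_{s+1}$, and $z'$ occurs for at most $C\log n$ unblocked indices. Otherwise $z'=\pi b$ with $b=x'+v\ne x$ and $v\ne-e$. Such a site $b$ occurs for at most two indices, and it satisfies $z\notin N_b$ and $h(b)-s\in\{0,2,m+1\}$. All these vertices $z'$ are slow. Summing over $z$ and using \eqref{eq:slow},
$$0.1n\,|L_s\setminus L_{s+1}|\le Cn\log n\,|L_{s+1}|+2\sum_{b:\,h(b)-s\in\{0,2,m+1\}}\min(5n,W^+(b)).$$
Multiply by $\lambda^s$, sum over $s$, and absorb the terms containing $L_{s+1}$.
\end{proof}

\subsection{The vertical edge below a sound site}
Let $x$ be sound and let $u=x-e$ be active. Put $y=\pi u$, $p=x+e$ and $q=u-e$. We define the following quantities for such $x$, and set them equal to zero at other sites.

Let $\chi(x)=1$ if $u$ has a clone $b$ with $|b-u|\le5$ and $b_n\ge u_n$, or if some active site $c\ne x$ with $|c-p|\le1$ is not tame or has $\ex(c)\ge1$. Otherwise let $\chi(x)=0$.

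Let $\cZ$ be the set of slow vertices $z\ne\pi x$ which lie in some $L_s$ with $|s-h(x)|\le1$, or have a label $b$ with $b_n\ge x_n$ and $|b-x|\le3-\chi(x)$. Put $\zeta(x)=w(y,\cZ)$.

For horizontal $v$ such that $x+v$ is supported, put $\mu_v=w(y,P(x+v))$. Call such a direction \emph{proper} if $\pi(x+v)$ is adjacent neither to $y$ nor to $\pi q$, and $x+v$ shares no port with another supported horizontal neighbour of $x$. Let $\cV$ be the set of proper directions and $\gamma(x)$ the number of improper ones. Let $\nu'(x)\le\nu(x)$ be the numbers of active horizontal neighbours of $x$ which are not supported and not sound, respectively. Finally, set
$$\varepsilon(x)=W(x)+\kappa^-(x)+D(u)+\chi(x)+\gamma(x)+\zeta(x).$$

\begin{lemma}\label{lem:eps}
$\|\min(n,\varepsilon)\|\lesssim\sqrt nX$.
\end{lemma}

\begin{proof}
The first four terms contribute $\lesssim n^{0.3}X+n\|k\|+\Lambda\|D\|+\Lambda I_8+nX/\Lambda$, which is $\lesssim\sqrt nX$ by Proposition~\ref{prop:k}.

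Consider $\gamma$. An extra incidence at a tame site causes at most $C$ improper pairs $(x,v)$, by Lemma~\ref{lem:rank} and the bound on the number of labels. By \eqref{eq:tame}, these pairs contribute $\lesssim X$. In the remaining cases, either $u$ or $q$ has a clone $x+v+v'\ne x$, or $u+v$ has a clone $u+v'$ with $v'$ horizontal. Each clone pair accounts for at most $C$ pairs $(x,v)$, so the contribution is $\lesssim\Lambda^2I_8\lesssim\sqrt nX$.

Consider $\zeta$. By \eqref{eq:slow} and Lemma~\ref{lem:stray}, the stray vertices contribute $\lesssim n^{3/2}X/n$. For the vertices $\pi b\in\cZ$, write
$$w(y,b)\le1_{N_b}(y)+(w(y,b)-1_{N_b}(y))_+.$$
For fixed $b$, the second terms, truncated at $n$ and summed over $x$, are at most
$$(t+1)\min(3n^{3/2},W^+(b))\le C\sqrt n\min(n,W^+(b)).$$
As $\phi(x)\le\lambda^3\phi(b)$, they contribute $\lesssim\sqrt nX$. If $y\in N_b$, then $u$ has a clone $b'$ next to $b$, so $\chi(x)=1$ and $|b-x|\le2$. Since $y$ is a port of $x$, we have $|b'-x|\ge2$. Thus $b'$ has at most three lattice neighbours within distance $2$ of $x$, and the first terms add up to at most $C\chi(x)$.
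\end{proof}

\begin{lemma}\label{lem:vert}
With the above notation,
\begin{align}
\sum_{v\in\cV}(\mu_v-1)_+&\le C(\varepsilon(x)+\nu'(x)),\label{eq:excess}\\
W^+(u)+(W^-(u)-2)_+&\le C(\varepsilon(x)+\nu(x)).\label{eq:Wu}
\end{align}
\end{lemma}

\begin{proof}
Since $x$ is sound, all neighbours of $\pi x$ other than $y$ lie in $\cZ$. Hence $M(x,y)\le2w(x,y)+\zeta$. For $v\in\cV$, all neighbours of $\pi(x+v)$ lie in $\{\pi x\}\cup\cZ\cup P(x+v)$. Let $\cV_-=\{v\in\cV:\mu_v\le1\}$. We apply Lemma~\ref{lem:test} twice to the edge $\{\pi x,y\}$.

First take $A=\varnothing$ and $A'=\{\pi(x+v):v\in\cV_-\}$. This gives
\begin{equation}\label{eq:lower}
\sum_{v\in\cV}(1-\mu_v)_+\le2+C\varepsilon.
\end{equation}

Next, let $A$ be the set of neighbours of $y$ outside $\{\pi x\}\cup\cZ\cup\bigcup_{v\in\cV_-}P(x+v)$. It is disjoint from $B_1(\pi x)$, and no vertex $\pi(x+v)$ with $v\in\cV_-$ lies in $N(A)$. If $\chi=1$, take $A'=\varnothing$. If $\chi=0$, then $B_2(\pi p)\subset B_1(\pi x)\cup\cZ$ and $\pi p\notin B_1(y)$, so we may take $A'=\{\pi p\}$. In both cases,
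$$w(x,N(A)\setminus\{y\})\le W^+(x)+|\cV\setminus\cV_-|+\gamma+\nu'+\chi,\qquad w(y,N(A')\setminus\{\pi x\})\le\zeta,$$
and $w(x,A')\ge1-W(x)-\chi$. Therefore $w(y,A)\le1+|\cV\setminus\cV_-|+C(\varepsilon+\nu')$, and
\begin{equation}\label{eq:upper}
\Deg(y)\le2+\sum_{v\in\cV}\min(1,\mu_v)+C(\varepsilon+\nu').
\end{equation}

The sets $\{\pi x\}$, $\{\pi q\}$ and $P(x+v)$, $v\in\cV$, are pairwise disjoint. So $\Deg(y)\ge2-W(x)-D(u)+\sum_\cV\mu_v$, and \eqref{eq:excess} follows from \eqref{eq:upper}.

If $x+v$ is sound, its only possible port is $\pi(u+v)$. Hence
$$\Sigma:=\sum_{z\in N_u}\min(1,w(y,z))\ge2-W(x)-D(u)+\sum_{v\in\cV}\min(1,\mu_v)-\nu.$$
Now $W^+(u)=\Deg(y)-\Sigma$, $W^-(u)=2n-\Sigma$ and $|\cV|\ge2n-2-W(x)-\gamma-\nu'$. So \eqref{eq:Wu} follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\subsection{Large defects}

\begin{prop}\label{prop:large}
$\big\|\min\big(n,W^++(W^--2)_+\big)\big\|\lesssim n^{-1/4}X$.
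\end{prop}

\begin{proof}
We first bound $U$. Let $c$ be supported but not sound. If $c$ has exactly one port, then $c-e$ has rank greater than $t$. By Lemma~\ref{lem:rank}, these sites $c$ have mass $\lesssim n^{-1/2}X$.

Otherwise $c$ has two ports. Adding their inequalities \eqref{eq:port}, we find at least $n/2$ indices $j$ such that $c+e_j-e$ is active and $w(c+e_j-e,P(c))\ge1.1$. For at least $0.49n$ of them, $x=c+e_j$ is sound. At such a site $x$, the direction $v=-e_j$ is improper or has $\mu_v\ge1.1$. By \eqref{eq:excess}, each $x$ has at most $C(\min(n,\varepsilon)+\nu')$ directions of this kind. Since $\|\nu'\|\le2n\lambda U'$, these sites $c$ have mass at most
$$\frac C{n\lambda}\big(\|\min(n,\varepsilon)\|+\|\nu'\|\big)\le CU'+O_*(n^{-1/2}X).$$
Thus $U\le CU'+O_*(n^{-1/2}X)$. By \eqref{eq:U'}, we get $U\lesssim n^{-1/2}X$.

Let $u$ be active. If $u+e$ is sound, use \eqref{eq:Wu}. If not, use the trivial bound $n$. Since $\|\nu\|\le2n\lambda U$, the sum in the proposition is at most
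$$\frac C\Lambda\big(\|\min(n,\varepsilon)\|+n\lambda U\big)\lesssim\frac{\sqrt n}\Lambda X=n^{-1/4}X.\qedhere$$
\end{proof}

\section{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Insert Propositions~\ref{prop:k}, \ref{prop:small} and \ref{prop:large} into \eqref{eq:X}. There is an absolute constant $a$ such that, for each $m\ge10$ and all $n$ large in terms of $m$,
$$X\le\lambda^an^{-1/20}X=n^{3a/(4m)-1/20}X.$$
Fix $m\ge\max(10,30a)$, and then choose $n_0$. Since $X$ is finite, it vanishes for $n\ge n_0$.

So $W=0$ at every active site $x$. This means that all $2n$ lattice neighbours of $x$ are active, that $\pi$ maps them bijectively onto the neighbours of $\pi x$, and that all edges at $\pi x$ have weight $1$. Hence $\pi$ is defined on all of $\Z^n$. It is surjective because $G$ is connected. It is injective because $I_\rho=0$ for all $\rho$, by Proposition~\ref{prop:clone}. Therefore $\pi$ is an isomorphism from the standard grid graph to $G$.
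\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ext}, $E(G)=0$ and $G$ agrees with the standard grid graph outside a finite set. Translate the coordinates so that a sufficiently large cube lies in $\Omega$, and apply Theorem~\ref{thm:orth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tori}]
Make the same change in the standard grid graph, and call the result $G'$. The scalar curvature at a vertex depends only on the ball of radius $3$ around it. Each such ball in $G$ or $G'$ is either standard or occurs in both graphs. So $G'$ has $R\ge0$, and it is the standard grid graph by Theorem~\ref{thm:main}. Hence all balls of radius $3$ in $G$ are standard.
\end{proof}

\end{document}
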